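\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\op}{\mathrm{op}_\eps}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Non-trapping resolvent estimates for Coulomb molecules\\ with arbitrary eigenvalue crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small{\bf Abstract}: {\it We consider the Schr\"odinger operator of a molecule with any number of nuclei and electrons, exact Coulomb interactions, and nuclear masses of order $\eps^{-2}$. At every energy which is non-trapping for the classical motion of the molecule and of its fragments, we prove a resolvent bound of order $\eps^{-1}$ and the absence of resonances up to a distance of order $\eps\log(1/\eps)$. The electronic levels may cross in any manner, and the energy may lie above the ionization threshold. Conversely, a bounded trajectory which avoids the crossings and the electronic continuum destroys the bound. For diatomic molecules below the ionization threshold, the non-trapping condition is necessary and sufficient, whatever the crossings.}}

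\section{Introduction and main results}

\subsection{Resolvent estimate and non-trapping condition for a molecule}

The object of this article is the Hamiltonian of $N\geq2$ nuclei, with masses $m_k\eps^{-2}$ and charges $Z_k>0$, and of $n\geq 1$ electrons with mass $1$. We give $\R^{3N}$ the scalar product $x\cdot x'=\sum_k m_k\,x_k\cdot x'_k$, to which gradients and Laplacians in $x$ refer. Once the centre of mass is removed, the nuclear positions range over $X=\{x\in\R^{3N};\ \sum_k m_kx_k=0\}$, and the electronic positions $y=(y_1,\dots,y_n)$ are measured from the centre of mass of the nuclei. With $\HH=\bigwedge^nL^2(\R^3;\C^2)$, the Hamiltonian acts in $L^2(X;\HH)$ as
\begin{equation}\label{P}
P=P(\eps)=T+V,\qquad T=T_x+T_y+T_{\rm HE},\qquad V=W(x)+U(x,y),
\end{equation}
where
\begin{gather*}
T_x=-\frac{\eps^2}{2}\Delta_x,\qquad T_y=-\frac12\Delta_y,\qquad T_{\rm HE}=-\frac{\eps^2}{2\sum_k m_k}\Big(\sum_j\nabla_{y_j}\Big)^2,\\
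W=\sum_{k<l}\frac{Z_kZ_l}{|x_k-x_l|},\qquad U=\sum_{i<j}\frac1{|y_i-y_j|}-\sum_{j,k}\frac{Z_k}{|y_j-x_k|}.
\end{gather*}
It is self-adjoint on $H^2$, and we set $R(z)=(P-z)^{-1}$. Apart from the small term $T_{\rm HE}$, it is a semi-classical Schr\"odinger operator whose potential is the electronic Hamiltonian $M(x)=T_y+V(x,\cdot)$. Let $A$ be the self-adjoint generator of the dilations of $(x,y)$, and put
$$B=\eps A,\qquad w=(1+|x|^2+\eps^2|y|^2)^{1/2},\qquad \la B\ra=(1+B^2)^{1/2}.$$
For fixed $\eps$, the limiting absorption principle holds away from the eigenvalues and thresholds of $P$ (see \cite{Mo,PSS}). Molecular scattering theory needs its dependence on $\eps$. Non-resonant scattering corresponds to a bound $O(\eps^{-1})$, and one would like to read this bound from the classical motion of the nuclei.

To describe this motion we must let the molecule break up. A \emph{fragmentation} $\alpha$ consists of a partition $a$ of $\{1,\dots,N\}$ into clusters $J$, and of integers $n_J\geq0$ with $\sum_Jn_J\leq n$. The remaining electrons have been removed by ionization. The intact molecule counts as a fragmentation. We set
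$$X^a=\Big\{x\in X;\ \sum_{k\in J}m_kx_k=0\text{ for all }J\in a\Big\},\qquad M^\alpha(x)=\sum_{J\in a}M_J(x),$$
where $M_J(x)$ is the electronic Hamiltonian of the nuclei of $J$ with $n_J$ electrons, and the sum acts in $\HH^\alpha=\bigotimes_J\bigwedge^{n_J}L^2(\R^3;\C^2)$. For $\lambda\in\R$ and $x\in X^a$ without collision inside a cluster, let $F_a(x,\lambda)\subset X^a$ be the convex hull of the forces
$$-\la\nabla M^\alpha(x)\varphi,\varphi\ra,\qquad\text{where $\alpha$ has partition $a$},\quad M^\alpha(x)\varphi=\lambda\varphi,\quad\|\varphi\|=1.$$

\begin{defi}
A \emph{trajectory of energy $E$} is a curve $x:\R\to X^a$, for some partition $a$, with locally Lipschitz velocity and such that
$$\ddot x(t)\in F_a\big(x(t),E-\tfrac12|\dot x(t)|^2\big)\quad\text{for almost every }t.$$
The energy $E$ is \emph{non-trapping} if no trajectory of energy $E$ is bounded.
\end{defi}

On an isolated electronic level $e(x)$ this is Newton's equation $\ddot x=-\nabla e(x)$. At a crossing, the trajectory may continue on any of the levels which meet. When every cluster is a single nucleus, $X^a=\{0\}$, so sums of atomic and ionic eigenvalues are trapping energies.

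Resonances are defined by complex scaling \cite{BC}, as the non-real discrete eigenvalues of $P_\vartheta=e^{-2\vartheta}T+e^{-\vartheta}V$, $\im\vartheta>0$. Here is our main result.

\begin{theorem}\label{main}
Let $I$ be a compact interval of non-trapping energies and let $s>1/2$. There exist $\eps_0,C,c,\delta>0$ such that, for $0<\eps\leq\eps_0$,
\begin{align}
\sup_{\re z\in I,\ \im z\neq0}\big\|\la B\ra^{-s}R(z)\la B\ra^{-s}\big\|&\leq\frac C\eps,\label{estB}\\
\sup_{\re z\in I,\ \im z\neq0}\big\|w^{-s}R(z)w^{-s}\big\|&\leq\frac C\eps.\label{estw}
\end{align}
Moreover, for $1\leq t\leq\delta\log(1/\eps)$, the operator $P_{i\eps t}$ has no spectrum in $I+i[-c\eps t,c\eps t]$.
\end{theorem}

Thus there is a region of width $c\delta\,\eps\log(1/\eps)$ below $I$ which is free of resonances. No hypothesis is made on the multiplicities of the electronic levels, on spectral gaps, or on the position of $I$ relative to the continuous spectrum of $M(x)$.

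We turn to the converse. Call a trajectory \emph{regular} if there is a fragmentation $\alpha$ with the following property. For every $t$, the number $E-\frac12|\dot x(t)|^2$ is a discrete eigenvalue of $M^\alpha(x(t))$ which does not split when $x\in X^a$ varies near $x(t)$, and $\ddot x=-\nabla e(x)$, where $e$ is the corresponding local eigenvalue. The function $e$ is real-analytic by \cite{Hu}.

\begin{theorem}\label{converse}
Let $I_0$ be an open interval. Assume that, on every compact $I\subset I_0$, the estimate \eqref{estB} holds with $s=1$ for small $\eps$. Then no bounded regular trajectory has its energy in $I_0$. If only \eqref{estw} is assumed, the conclusion holds for the trajectories of the intact molecule.
\end{theorem}

The two theorems give an equivalence on any interval in which each trapping energy is carried by a bounded regular trajectory. For two nuclei, the equivalence does not need this proviso. Let $\Sigma$ be the \emph{ionization threshold}, that is, the infimum of the spectra of all $M^\alpha(x)$ with $\sum_Jn_J<n$. By the HVZ theorem, the spectrum of every $M^\alpha(x)$ is discrete below $\Sigma$. If $N=2$, the eigenvalues of $M(x)$ below $\Sigma$ lie on analytic curves $e(r)$, $r=|x|$, which may cross (see Section~\ref{s:diatomic}).

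\begin{theorem}\label{diatomic}
Let $N=2$ and let $I_0\subset(-\infty,\Sigma)$ be an open interval. The following are equivalent.
\begin{enumerate}
\item[(i)] Every energy in $I_0$ is non-trapping.
\item[(ii)] For every compact $I\subset I_0$ and every $s>1/2$, the estimate \eqref{estB} holds for small $\eps$.
\item[(iii)] $I_0$ contains no eigenvalue of the two separated atoms or ions, and no number $e(r)+\frac r2e'(r)$, where $e$ is one of the electronic curves and $e'(r)\geq0$.
\end{enumerate}
\end{theorem}

\begin{rem}
Positive energies are always non-trapping, and the content of Theorem~\ref{main} lies at negative energies. Section~\ref{s:example} gives, for every $N$, examples of negative non-trapping energies above the first dissociation limit. If some nuclei are identical, Theorem~\ref{main} restricts to each symmetry sector.
\end{rem}

\subsection{Eigenvalue crossings and escape functions}\label{s:escape}

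Theorem~\ref{main} rests on the construction of a scalar escape function which serves all electronic states at once, on the whole configuration space.

Fix $E\in\R$. Take $C_0$ with $T_y+U\geq-C_0$ for all $x$, and $r_0>0$ with $Z_kZ_l\geq4r_0(E+C_0+2)$ for all $k<l$. Define $\tilde W$ like $W$, replacing $|\cdot|^{-1}$ by a smooth function on $\R^3$ which equals $|\cdot|^{-1}$ outside the ball of radius $r_0$ and is at least $(4r_0)^{-1}$ inside. Put $\tilde V=\tilde W+U$ and $\tilde M(x)=T_y+\tilde V(x,\cdot)$. Then
\begin{equation}\label{forbidden}
M(x)\geq E+2\ \text{ and }\ \tilde M(x)\geq E+2\quad\text{whenever }\min_{k<l}|x_k-x_l|\leq4r_0.
\end{equation}
We write $\HH^j$ for the Sobolev spaces in $y$. With a point $(x,\xi)\in X\times X$ and a unit vector $\phi\in\HH^2$ we associate a force, a kinetic energy and a residual:
\begin{equation}\label{data}
f=-\la\nabla\tilde M(x)\phi,\phi\ra\in X,\qquad\tau=\tfrac12|\xi|^2+\la T_y\phi,\phi\ra,\qquad\rho_\lambda=\big\|\big(\tfrac12|\xi|^2+\tilde M(x)-\lambda\big)\phi\big\|.
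\end{equation}
For a function $g(x,\xi)$, we set $Dg=\xi\cdot\nabla_xg+f\cdot\nabla_\xi g$.

\begin{theorem}\label{escape}
Let $E$ be non-trapping. There exist constants $c,C>0$, $\delta_0\in(0,1]$ and a smooth real function $g$ on $X\times X$, bounded with all its derivatives and vanishing for large $|\xi|$, such that
\begin{equation}\label{ineq}
\lambda+\tau+Dg\geq2c-C\rho_\lambda
\end{equation}
for all $(x,\xi)$, all unit vectors $\phi\in\HH^2$, and all $\lambda$ with $|\lambda-E|\leq\delta_0$.
\end{theorem}

By homogeneity of the Coulomb potential,
\begin{equation}\label{K}
K:=i[P,A]=2T+V=P+T,\qquad i[K,A]=4T+V.
\end{equation}
So $\lambda+\tau$ represents $K$ at energy $\lambda$, and \eqref{ineq} says that the dilation generator, corrected by the bounded function $g$, increases along the motion.

\subsection{Comments on the results}

For scalar potentials, the link between non-trapping and the bound $O(\eps^{-1})$ goes back to \cite{RT,GM,W87}, and the logarithmic resonance-free region is due to Martinez \cite{Ma}. Fixed Coulomb centres are treated in \cite{CJK}. G\'erard \cite{Ge} and Wang \cite{W91} obtained the bound for three-body and $N$-body operators with smooth scalar potentials, all particles being semi-classical. For fixed $\eps$, a Mourre estimate for many-body matrix operators is proved in \cite{Ash}.

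For actual molecules, the non-trapping estimates known to us are those of Klein, Martinez and Wang \cite{KMW1,KMW2} and of Jecko \cite{J1}; see also \cite{So} and the survey \cite{J4}. They concern two nuclei and isolated electronic levels. Crossings have been studied on matrix models. Jecko \cite{J2} and Assal \cite{As} assume the existence of an escape function. Non-trapping conditions are used for codimension two crossings by Fermanian Kammerer and Rousse \cite{FR}, and for smooth codimension one crossings by Jecko \cite{J3} and by Duyckaerts, Fermanian Kammerer and Jecko \cite{DFJ}. The last paper, which is our starting point, presents the matrix operator as a model for molecular scattering. To our knowledge, Theorem~\ref{main} is the first non-trapping estimate for a molecule with more than two nuclei, for a molecule whose levels cross, or above the ionization threshold. Theorem~\ref{diatomic} is the counterpart of the equivalence of \cite{DFJ} for the true diatomic Hamiltonian.

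One point is left open. For $N\geq3$, or above $\Sigma$, we do not decide whether the bound fails when all bounded trajectories meet a crossing or the electronic continuum. In particular, our trajectories may change level at every crossing, while \cite{DFJ} excludes such changes at many smooth crossings of matrix potentials.

The proofs use no adiabatic reduction and no regularity of eigenprojectors, except for the converse statements. Three observations drive them. First, an approximate electronic eigenstate splits into true eigenstates of fragments and free electrons, and the latter contribute to $K$ with a favourable sign. Second, the absence of an escape function produces a stationary measure on a compactification of phase space, from which a bounded trajectory of some fragmentation can be extracted. Third, a Mourre estimate on spectral windows of width comparable to $\eps$ is enough for \eqref{estB}. One can therefore keep $A$ as conjugate operator and never commute $g$ twice with the Coulomb singularities.

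Several tools are borrowed. Differential inclusions describe the propagation of singularities for symmetric systems in \cite{Wa}. The duality between Lyapunov functions and invariant measures is Sullivan's \cite{Su}. The superposition principle was applied to semi-classical limits in \cite{AFFGP}. The splitting of electronic states is a concentration-compactness argument \cite{Li,Le}. Arguing by contradiction with a limit measure follows \cite{Bu,J3}, and testing necessity on wave packets follows \cite{W91,FR,DFJ}.

In Section~\ref{s:quantum} we prove Theorem~\ref{converse}, and deduce Theorem~\ref{main} from Theorem~\ref{escape}. Section~\ref{s:classical} contains the proof of Theorem~\ref{escape}. Diatomic molecules and the examples occupy Section~\ref{s:explicit}.

\section{Non-trapping condition, resolvent estimate and resonances}\label{s:quantum}

Throughout this section $E$ is fixed, $\eps$ is small, and constants do not depend on $\eps$. Scalar products are linear in the first argument.

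\subsection{Uniform bounds and phase space calculus}\label{s:prelim}

We use the norm $\|u\|_*=\|T_xu\|+\|T_yu\|+\|Wu\|+\|u\|$.

\begin{lem}\label{bounds}
The following bounds are uniform in $x,x'\in\R^{3N}$.
\begin{enumerate}
\item[(a)] $\|U(x)\phi\|\leq C\|\phi\|_{\HH^1}$ and $\|(U(x)-U(x'))\phi\|\leq C|x-x'|^{1/2}\|\phi\|_{\HH^2}$.
\item[(b)] The map $x\mapsto U(x)\in\LL(\HH^2,\HH^{-2})$ is $C^1$ with Lipschitz gradient, and $\nabla U(x)$ is bounded from $\HH^1$ to $\HH^{-1}$.
\item[(c)] $\|Tu\|+\|Vu\|\leq C\|u\|_*$ and $\|u\|_*\leq C(\|Pu\|+\|u\|)$ for $u\in H^2$.
\end{enumerate}
\end{lem}

\begin{proof}
The first bound in (a) and the last one in (b) are Hardy's inequality. By scaling, the $L^2(\R^3)$ norm of $|\cdot-x_k|^{-1}-|\cdot-x_k'|^{-1}$ is $C|x_k-x_k'|^{1/2}$. The embedding $H^2(\R^3)\subset L^\infty$ then completes (a). Two derivatives of $\int|y_j-x_k|^{-1}\phi\overline{\phi'}\,dy$ with respect to $x_k$ can be moved onto $\phi\overline{\phi'}$. Hardy's inequality bounds the result by $C\|\phi\|_{\HH^2}\|\phi'\|_{\HH^2}$, which gives (b).

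The function $W$ is positive and superharmonic on $X$. So, for $u\in C_c^\infty$,
$$2\,\re\la T_xu,Wu\ra=\eps^2\int W|\nabla_xu|^2-\frac{\eps^2}2\int(\Delta_xW)|u|^2\geq0.$$
The nonnegative operator $T_y$ commutes with $T_x$ and $W$. Hence
$$\|(T_x+T_y+W)u\|^2\geq\|T_xu\|^2+\|T_yu\|^2+\|Wu\|^2.$$
By (a), $U+T_{\rm HE}$ is $T_y$-bounded with small relative bound, and (c) follows.
\end{proof}

We now remove the nuclear collisions. Fix $\theta\in C^\infty(X;[0,1])$ with bounded derivatives, equal to $0$ where $\min|x_k-x_l|\leq r_0$ and to $1$ where $\min|x_k-x_l|\geq2r_0$. Set $\tilde P=T_x+\tilde M(x)$.

\begin{lem}\label{collision}
Let $\|u\|=1$, $|\lambda-E|\leq1$ and $\eta=\|(P-\lambda)u\|\leq1$. Then $v=\theta u$ satisfies
$$\|v\|_*\leq C,\quad\|u-v\|_*\leq C(\eta+\eps),\quad\|[T_x,\theta]u\|\leq C\eps(\eta+\eps),\quad\|(P-\tilde P)v\|\leq C\eps^2.$$
\end{lem}

\begin{proof}
By Lemma~\ref{bounds}, $\|u\|_*\leq C$. Take $\chi(x)$ smooth with bounded derivatives, equal to $1$ where $\min|x_k-x_l|\leq3r_0$ and to $0$ where this minimum is at least $4r_0$. By \eqref{forbidden},
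$$\|\chi u\|\leq\|(P-\lambda)\chi u\|\leq C(\eta+\eps),$$
so $\|\chi u\|_*\leq C(\eta+\eps)$. It remains to note that $u-v=(1-\theta)\chi u$, that $[T_x,\theta]u=[T_x,\theta]\chi u$, and that $(P-\tilde P)v=T_{\rm HE}v$.
\end{proof}

Let $d=\dim X$. The wave packet transform
$$\TT v(x,\xi)=(2\pi\eps)^{-d/2}(\pi\eps)^{-d/4}\int e^{-i(x'-x)\cdot\xi/\eps-|x'-x|^2/2\eps}\,v(x')\,dx'$$
is an isometry from $L^2(X;\HH)$ into $L^2(X\times X;\HH)$. We put $\mu_v=\|\TT v(x,\xi)\|^2dx\,d\xi$. In an integral against $\mu_v$, the quantities \eqref{data} are evaluated at $\phi=\TT v(x,\xi)/\|\TT v(x,\xi)\|$.

\begin{lem}\label{husimi}
Let $\|v\|_*\leq C$. Let $h$ be a smooth real function on $X\times X$, bounded with all its derivatives and constant for $|\xi|\geq R_1$, with $R_1$ fixed. Put $G=\TT^*h\TT$, and denote by $|h|$ the $C^{n_0}$ norm of $h$, where $n_0$ is large and depends only on $d$. Then
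\begin{align}
\|\rho_\lambda\|_{L^2(\mu_v)}&\leq\|(\tilde P-\lambda)v\|+C\eps^{1/4},\label{H1}\\
\la(T_x+T_y)v,Gv\ra&=\int h\tau\,d\mu_v+O(\eps^{1/2}|h|),\label{H2}\\
\frac2\eps\,\im\la\tilde Pv,Gv\ra&=\int Dh\,d\mu_v+O(\eps^{1/2}|h|).\label{H3}
\end{align}
\end{lem}

\begin{proof}
If $b(x)$ is an operator-valued function which is H\"older continuous of order $\beta\leq1$, Plancherel's formula in $\xi$ gives
\begin{equation}\label{holder}
\|\TT(bv)-b\,\TT v\|\leq C\eps^{\beta/2}\|v\|,
\end{equation}
the norms being those of the spaces between which $b$ acts. The same computation in Fourier variables gives $\|\TT T_xv-\frac12|\xi|^2\TT v\|\leq C\eps^{1/2}\|v\|_*$. Since $\TT$ commutes with $T_y$, we obtain \eqref{H2}, and also \eqref{H1} by Lemma~\ref{bounds}(a).

The left side of \eqref{H3} is $\la\frac i\eps[\tilde P,G]v,v\ra$. We may assume $h=0$ for $|\xi|\geq R_1$. The operator $G$ is the Weyl quantization $\op(h_\eps)$ of the convolution $h_\eps$ of $h$ with a Gaussian of variance $\eps/2$. It commutes with $T_y$, and by the Calder\'on--Vaillancourt theorem,
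$$\tfrac i\eps[T_x,G]=\op(\xi\cdot\nabla_xh_\eps)=\TT^*(\xi\cdot\nabla_xh)\TT+O(\eps|h|).$$
The kernel $G(x,x')$ is bounded by $C|h|\eps^{-d}\la(x-x')/\eps\ra^{-d-3}$, and $-\frac i\eps(x-x')G(x,x')$ is the kernel of $\TT^*(\nabla_\xi h)\TT$. By Lemma~\ref{bounds}(b),
$$\tilde V(x)-\tilde V(x')=\nabla\tilde V(x)\cdot(x-x')+O(|x-x'|^2)\quad\text{in }\LL(\HH^2,\HH^{-2}).$$
Schur's test then gives $\frac i\eps[\tilde V,G]=-\nabla\tilde V\cdot\TT^*(\nabla_\xi h)\TT+O(\eps|h|)$ from $L^2(X;\HH^2)$ to $L^2(X;\HH^{-2})$. We conclude by \eqref{holder} with $b=\nabla\tilde V$ and $\beta=1$.
\end{proof}

\begin{lem}\label{weights}
Let $1/2<s\leq1$. Then \eqref{estB} implies \eqref{estw}, and \eqref{estw} implies
\begin{equation}\label{smooth}
\int_\R\big\|w^{-s}e^{-itP/\eps}\mathbf 1_I(P)\psi\big\|^2dt\leq C\|\psi\|^2.
\end{equation}
\end{lem}

\begin{proof}
Let $z_0\in I\pm i$ and $u=R(z_0)w^{-1}u_0$. We have $\|[P,w]u\|\leq C\eps\|u\|_*$, and the same holds for bounded approximations of $w$. Lemma~\ref{bounds}(c) therefore gives $\|wu\|_*\leq C\|u_0\|$. Moreover,
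$$\|Bu\|\leq C(\|w\eps\nabla_xu\|+\|w\nabla_yu\|+\|u\|)\leq C\|wu\|_*.$$
By interpolation, $\la B\ra^sR(z_0)w^{-s}$ is uniformly bounded. For $|\im z|\leq1$, \eqref{estw} now follows from
$$R(z)=R(z_0)+(z-z_0)R(z_0)^2+(z-z_0)^2R(z_0)R(z)R(z_0),$$
and it is trivial otherwise. The second implication is Kato's smoothness theorem \cite[Theorems XIII.25 and XIII.30]{RS}, after rescaling time.
\end{proof}

\subsection{The necessity of the non-trapping condition}

We prove Theorem~\ref{converse}. Suppose that a bounded regular trajectory $x(t)$, attached to the fragmentation $\alpha$, has energy $E\in I_0$. Let $I\subset I_0$ be a compact neighbourhood of $E$. Let $P^\alpha$ be the sum of the Hamiltonians \eqref{P} of the clusters of $\alpha$, acting in $L^2(X^a;\HH^\alpha)$. Section~\ref{s:prelim} applies to $P^\alpha$ with the same proofs.

\medskip\noindent\emph{Step 1. The estimate \eqref{estB} with $s=1$ passes to $P^\alpha$.}
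This step is void for the intact molecule. Fix $\eps$. Assign electrons to the clusters as $\alpha$ prescribes, and make each remaining electron a cluster of its own. Use linear coordinates $(z',z'')$, where $z'$ collects the internal coordinates of the clusters and $z''$ the relative positions of their centres of mass. Then
$$P=P^\alpha+T''+V'',\qquad A=A'+A'',$$
where $T''$ is the kinetic energy in $z''$ and $V''$ is the interaction between clusters.

Fix a normalized $\omega\in C_c^\infty$, a function of $z''$ and of the spins of the free electrons, supported in a small ball in which the centres are pairwise far apart. Let $\omega_R$ be its unitary dilation by the factor $R$. If $v$ has compact support and $R$ is large, the permutations which change the assignment of the electrons send $v\otimes\omega_R$ to functions with disjoint supports. Let $\iota_Rv$ be the antisymmetrization of $v\otimes\omega_R$, multiplied by the combinatorial constant which makes $\|\iota_Rv\|=\|v\|$ in this situation.

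The maps $\iota_R$ are uniformly bounded, so $\la\iota_Rv,\iota_Rv'\ra\to\la v,v'\ra$ for all $v,v'$ as $R\to\infty$. For $v\in C_c^\infty$ we have $\|P\iota_Rv-\iota_RP^\alpha v\|\to0$. By density, $R(z)\iota_R-\iota_R(P^\alpha-z)^{-1}\to0$ strongly. Finally $A''$ commutes with the dilation, so $\|\la B\ra\iota_Rv\|\leq C\|\la\eps A'\ra v\|$ for $v\in C_c^\infty$ and large $R$. Testing \eqref{estB} on $\iota_Rv$ and $\iota_Rv'$, and letting $R\to\infty$, we get
$$|\la(P^\alpha-z)^{-1}v,v'\ra|\leq\frac C\eps\,\|\la\eps A'\ra v\|\,\|\la\eps A'\ra v'\|,\qquad v,v'\in C_c^\infty.$$
This is \eqref{estB} for $P^\alpha$. Hence \eqref{smooth} holds for $P^\alpha$ with $s=1$. We drop the index $\alpha$.

\medskip\noindent\emph{Step 2. A wave packet follows the trajectory.}
Put $\gamma(t)=(x(t),\dot x(t))$. Let $\psi_0$ be the normalized product of $\theta$, of the coherent state centred at $\gamma(0)$, and of an eigenvector of $M(x(0))$ for $E-\frac12|\dot x(0)|^2$. By Lemma~\ref{bounds}(a), $\|(P-E)\psi_0\|=O(\eps^{1/4})$. Set $\psi(t)=e^{-itP/\eps}\psi_0$ and $v(t)=\theta\psi(t)$. Lemma~\ref{collision} and \eqref{H1} give
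$$i\eps\partial_tv=\tilde Pv+O(\eps^{5/4}),\qquad\|\rho_E\|_{L^2(\mu_{v(t)})}=O(\eps^{1/4}).$$

Fix $L>0$. There is $r_1\in(0,1]$ such that, for $t\in[0,L]$, the local eigenvalue $e$ and its projector $\Pi(x)$ are defined on the ball $\mathcal B_t$ of centre $\gamma(t)$ and radius $r_1$, and $E-\frac12|\xi|^2$ stays there at a fixed distance from the rest of the spectrum. On $\mathcal B_t$ we thus have $\|(1-\Pi(x))\phi\|_{\HH^2}\leq C\rho_E$. Since $\Pi(\nabla M)\Pi=(\nabla e)\Pi$, it follows that
\begin{equation}\label{force}
|f+\nabla e(x)|\leq C\rho_E\quad\text{on }\mathcal B_t.
\end{equation}
For $\rho_E\geq1$ this uses $|f|\leq C\|\phi\|_{\HH^1}^2\leq C\|\phi\|_{\HH^2}\leq C(1+\rho_E)$.

Let $\Lambda$ be twice a Lipschitz constant of the field $(\xi,-\nabla e(x))$ on these balls. Let $\chi:\R\to[0,1]$ be smooth and non-increasing, with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$. The function
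$$h(t,x,\xi)=\chi\big(r_1^{-2}e^{\Lambda(L-t)}|(x,\xi)-\gamma(t)|^2\big)$$
is supported in $\mathcal B_t$, and \eqref{force} gives $\partial_th+Dh\geq-C\rho_E$. By \eqref{H3}, uniformly on $[0,L]$,
$$\frac d{dt}\int h\,d\mu_{v(t)}=\int(\partial_th+Dh)\,d\mu_{v(t)}+o(1)\geq-o(1).$$
At $t=0$ the integral on the left tends to $1$. Hence $\mu_{v(t)}(\mathcal B_t)\to1$ uniformly on $[0,L]$.

On $\mathcal B_t$ we have $\TT v=\Pi\TT v+o(1)$ in $L^2$, and $(1-\la\eps y\ra^{-1})\Pi(x)\to0$ uniformly. Since $w\leq\la x\ra\la\eps y\ra$, we deduce from \eqref{holder} that
$$\|w^{-1}\psi(t)\|\geq c_1-o(1),\qquad c_1=\inf_{t\in\R}\,(1+\la x(t)\ra)^{-1}>0.$$
As $\mathbf 1_I(P)\psi_0=\psi_0+o(1)$, the bound \eqref{smooth} gives $c_1^2L\leq C$ for every $L$, which is absurd. If $X^a=\{0\}$, the same conclusion is immediate, because $\psi_0$ is an electronic eigenvector and $\|(P-E)\psi_0\|=O(\eps^2)$. \qed

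\subsection{The sufficiency of the non-trapping condition}

We prove \eqref{estB} and \eqref{estw}, assuming Theorem~\ref{escape}. By compactness it is enough to treat $I=[E-\delta_0,E+\delta_0]$, with $E$ non-trapping. By Lemma~\ref{weights} it is enough to prove \eqref{estB}. Let $g$ and $c$ be as in \eqref{ineq}, and choose $\delta_1>0$ with $4\delta_1\|g\|_\infty\leq c$.

We claim that, for small $\eps$ and all $\lambda\in I$,
\begin{equation}\label{mourre}
\|u\|=1,\quad\|(P-\lambda)u\|\leq\delta_1\eps\quad\Longrightarrow\quad\la Ku,u\ra\geq c.
\end{equation}
Put $v=\theta u$. By Lemma~\ref{collision}, $\|(\tilde P-\lambda)v\|\leq\delta_1\eps+O(\eps^2)$. By \eqref{K} and \eqref{H2},
$$\la Ku,u\ra=\int(\lambda+\tau)\,d\mu_v+o(1).$$
Formula \eqref{H3} with $h=g$ gives $|\int Dg\,d\mu_v|\leq2\delta_1\|g\|_\infty+o(1)$, and \eqref{H1} gives $\int\rho_\lambda\,d\mu_v=o(1)$. Integrating \eqref{ineq}, we obtain $\la Ku,u\ra\geq\frac32c-o(1)$. This proves \eqref{mourre}.

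We use Mourre's theorem in the form of \cite[Theorem 1.1]{GJ}. Let $H$ and $\mathbf B$ be self-adjoint, and suppose that $t\mapsto e^{-it\mathbf B}(H+i)^{-1}e^{it\mathbf B}$ is strongly $C^2$. Suppose also that
$$\mathbf 1_{I'}(H)\,i[H,\mathbf B]\,\mathbf 1_{I'}(H)\geq c\,\mathbf 1_{I'}(H)$$
for some $c>0$ and some bounded open interval $I'$. Then, for $s>1/2$, the operator $\la\mathbf B\ra^{-s}(H-z)^{-1}\la\mathbf B\ra^{-s}$ is uniformly bounded for $\im z\neq0$ and $\re z$ in a compact subinterval of $I'$.

To obtain uniformity in $\eps$, we apply this to a direct sum. Take any sequences of small $\eps_\nu$ and of $\lambda_\nu\in I$, and put
$$H_\nu=\eps_\nu^{-1}\big(P(\eps_\nu)-\lambda_\nu\big),\qquad H=\bigoplus_\nu H_\nu,\qquad\mathbf B=\bigoplus_\nu\eps_\nu A.$$
Dilations preserve $H^2$. By \eqref{K}, the first two commutators of $H_\nu$ with $\eps_\nu A$ are $K$ and $\eps_\nu(4T+V)$. By Lemma~\ref{bounds}(c), their products with $(H_\nu+i)^{-1}$ are bounded uniformly in $\nu$. The regularity hypothesis follows, and \eqref{mourre} is the positivity hypothesis on $I'=(-\delta_1,\delta_1)$. The conclusion at $\re z=0$ reads
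$$\sup_\nu\ \sup_{\eta\neq0}\ \eps_\nu\big\|\la\eps_\nu A\ra^{-s}\big(P(\eps_\nu)-\lambda_\nu-i\eta\big)^{-1}\la\eps_\nu A\ra^{-s}\big\|<\infty.$$
The sequences being arbitrary, \eqref{estB} is proved.

\subsection{The resonance-free region}

We keep the same $I$, $g$ and $c$, and choose $\delta>0$ with $16\delta\|g\|_\infty<1$. Let
$$1\leq t\leq\delta\log(1/\eps),\qquad\vartheta=i\eps t,\qquad z=\lambda+i\eps t\zeta,\quad\lambda\in I,\quad\zeta\in[-c,c].$$
We show that $\|(P_\vartheta-z)u\|\geq\eps^{5/4}\|u\|$ for small $\eps$. The operator $P_\vartheta-z$ is closed on $H^2$ and its adjoint is its complex conjugate, so this bound implies its invertibility.

Suppose that $\|u\|=1$ and $\|(P_\vartheta-z)u\|<\eps^{5/4}$. By Lemma~\ref{bounds}(c),
$$\|(P_\vartheta-P+i\eps tK)u\|\leq C\eps^2t^2\|u\|_*.$$
It follows that $\|u\|_*\leq C$ and $\|(P-\lambda)u\|\leq C\eps t$. By Lemma~\ref{collision}, $v=\theta u$ satisfies $\|v\|\to1$ and $(P_\vartheta-z)v=O(\eps^{5/4})$. In view of \eqref{K}, this gives
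$$(\tilde P-\lambda)v=i\eps t\,(\lambda+\zeta+T_x+T_y)v+O(\eps^{5/4}).$$
Apply Lemma~\ref{husimi} with $h=e^{-2tg}$. Since $Dh=-2th\,Dg$, formulas \eqref{H2} and \eqref{H3} yield
$$\int h\,(\lambda+\tau+Dg+\zeta)\,d\mu_v=O(\eps^{1/4}|h|).$$
By \eqref{ineq} and \eqref{H1}, the left side is at least $c\int h\,d\mu_v-C\eps^{1/4}|h|$. But $h\geq e^{-2t\|g\|_\infty}$ and $|h|\leq Ct^{n_0}e^{2t\|g\|_\infty}$. We arrive at
$$1\leq Ct^{n_0}\eps^{1/4-4\delta\|g\|_\infty},$$
which is false for small $\eps$. This completes the deduction of Theorem~\ref{main} from Theorem~\ref{escape}. \qed

\section{Construction of the escape function}\label{s:classical}

We compactify $X$ so as to keep track of the clusters. Let $\overline X$ be the closure of the image of $x\mapsto(x_k-x_l)_{k<l}$ in a product of one-point compactifications of $\R^3$. At a point of $\overline X$, being at finite distance is an equivalence relation between the nuclei. So $\overline X$ is a compact metrizable space, and it is the disjoint union of Borel sets which we identify with the spaces $X^a$. Write $x^a$ for the orthogonal projection of $x\in X$ on $X^a$. A sequence $x_\nu\in X$ converges to the point $x$ of the stratum $X^a$ if and only if $x_\nu^a\to x$ and the distances between different clusters of $a$ tend to infinity.

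Fix $E$, and put $\kappa=E+\tau$ in \eqref{data}. Lemma~\ref{bounds} gives
\begin{equation}\label{apriori}
|\xi|^2+\|\phi\|_{\HH^2}+|f|+|\kappa|\leq C(1+\rho_E).
\end{equation}
Let $\Omega\subset\overline X\times X\times X\times\R$ be the set of limits of $(x_\nu,\xi_\nu,f_\nu,\kappa_\nu)$ along sequences $(x_\nu,\xi_\nu,\phi_\nu)$ for which $\rho_E\to0$. It is compact by \eqref{apriori} and a diagonal argument. Let $\hat\Omega$ be the set obtained by taking, for each $(x,\xi)$, the convex hull in the variables $(f,\kappa)$. It is compact by Carath\'eodory's theorem.

\subsection{Analysis of approximate electronic eigenstates}

We begin with the virial identities for true eigenvectors. They hold for embedded eigenvalues as well.

\begin{lem}\label{virial}
Let $x\in X^a$ and let $\varphi$ be a unit eigenvector of $M^\alpha(x)$ with eigenvalue $e$. Put $f=-\la\nabla M^\alpha(x)\varphi,\varphi\ra$, the gradient being taken in $\R^{3N}$. Then
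$$f\in X^a,\qquad x\cdot f=\la(2T_y+V^\alpha)\varphi,\varphi\ra=e+\la T_y\varphi,\varphi\ra,$$
where $V^\alpha=M^\alpha-T_y$.
\end{lem}

\begin{proof}
Let $S_t$ be a unitary group of translations or dilations in $y$, and put $M_t=S_t^*M^\alpha(x)S_t$. Then $\la(M_t-M_0)S_t^*\varphi,\varphi\ra=0$. In the two cases below, Lemma~\ref{bounds}(b) shows that $M_t$ is differentiable in $\LL(\HH^2,\HH^{-2})$. Since $S_t^*\varphi\to\varphi$ in $\HH^2$, we get $\la M_0'\varphi,\varphi\ra=0$.

If $S_t$ translates the electrons of one cluster, $M_t$ is obtained by translating the nuclei of this cluster. These directions span the orthogonal complement of $X^a$ in $\R^{3N}$, so $f\in X^a$. If $S_t$ is the dilation group, then $M_t=e^{2t}T_y+e^tV^\alpha(e^tx,\cdot)$, which gives the formula for $x\cdot f$.
\end{proof}

\begin{prop}\label{electronic}
Let $(x,\xi,f,\kappa)\in\hat\Omega$, with $x$ in the stratum $X^a$. Then $f\in X^a$, and
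$$\sigma:=\kappa-|\xi|^2-x\cdot f$$
satisfies $0\leq\sigma\leq C$, with $C$ independent of the point. If $\sigma=0$, then $f\in F_a(x,E-\frac12|\xi|^2)$.
\end{prop}

\begin{proof}
The function $\sigma$ is affine in $(f,\kappa)$, so it is enough to consider a point of $\Omega$. Let $(x_\nu,\xi_\nu,\phi_\nu)$ be a sequence defining it, and put $\lambda=E-\frac12|\xi|^2$. By \eqref{forbidden}, the nuclei stay at mutual distances at least $4r_0$, so we may replace $\tilde M$ by $M$. Thus $\phi_\nu$ is bounded in $\HH^2$ and $(M(x_\nu)-\lambda)\phi_\nu\to0$. We extract subsequences freely.

\medskip\noindent\emph{Step 1. Bound and free electrons.}
Let $q_{J,\nu}$ be the centre of mass of the cluster $J\in a$ in the configuration $x_\nu$. Let $d_\nu(y_1)$ be the distance from $y_1$ to the nearest of these centres. We may assume that
$$Q_\nu(R)=\int_{d_\nu(y_1)\leq R}|\phi_\nu|^2$$
converges for each integer $R$, to a limit $Q(R)$. Choose $R_\nu\to\infty$ so slowly that $Q_\nu(4R_\nu)\to\sup_RQ(R)$ and that $R_\nu$ is negligible compared with the distances between the centres. By antisymmetry, for every $j$,
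\begin{equation}\label{tight}
\lim_{R\to\infty}\ \limsup_\nu\int_{R<d_\nu(y_j)\leq4R_\nu}|\phi_\nu|^2=0.
\end{equation}
Take $\chi\in C_c^\infty(\{|y_1|<4/3\};[0,1])$ equal to $1$ on the unit ball, and set
$$\chi_J=\chi\Big(\frac{\cdot-q_{J,\nu}}{R_\nu}\Big),\qquad\chi_0=1-\sum_J\chi\Big(\frac{\cdot-q_{J,\nu}}{3R_\nu}\Big).$$
For each map $\beta:\{1,\dots,n\}\to a\cup\{0\}$, let $\phi_\nu^\beta=\prod_j\chi_{\beta(j)}(y_j)\,\phi_\nu$. These functions have disjoint supports, are bounded in $H^2$, and satisfy $(M(x_\nu)-\lambda)\phi_\nu^\beta\to0$. By \eqref{tight}, $\phi_\nu-\sum_\beta\phi_\nu^\beta$ tends to $0$ in $L^2$, hence in $H^1$. So the norm, the force and the electronic kinetic energy of $\phi_\nu$ are, up to $o(1)$, the sums of those of the $\phi_\nu^\beta$.

Fix $\beta$, and let $\alpha$ be the fragmentation with $n_J=\#\beta^{-1}(J)$. On the support of $\phi_\nu^\beta$, the interactions between different clusters, and between clusters and the electrons of $\beta^{-1}(0)$, tend to $0$ uniformly, together with their gradients. Translate the electrons of each cluster $J$ by $-q_{J,\nu}$. Then $\phi_\nu^\beta$ becomes a vector $\psi_\nu\in\HH^\alpha\otimes\HH_0$, where $\HH_0$ is the space of the free electrons. By Lemma~\ref{bounds}(a),
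\begin{equation}\label{split}
\big(M^\alpha(x)\otimes1+1\otimes H_0-\lambda\big)\psi_\nu\to0.
\end{equation}
Here $H_0$ is the sum of the kinetic energy $T_0$ of the free electrons and of their mutual repulsion. In particular $H_0\geq T_0\geq0$.

\medskip\noindent\emph{Step 2. The bound electrons converge to a mixture of eigenstates.}
Let $\Gamma_\nu$ be the partial trace of $|\psi_\nu\ra\la\psi_\nu|$ over $\HH_0$. The position densities of $\Gamma_\nu$ are tight by \eqref{tight}, and $\mathrm{tr}\,(1+T_y)\Gamma_\nu(1+T_y)$ is bounded. By Rellich's compactness criterion, we may assume that $\Gamma_\nu\to\Gamma$ in trace norm. A spectral cut-off in $T_y$ shows that $(1+T_y)^{1/2}\Gamma_\nu(1+T_y)^{1/2}$ also converges in trace norm. So the expectations of forms bounded on $H^1$ pass to the limit.

By \eqref{split}, the unitary group of $M^\alpha(x)+H_0$ multiplies $\psi_\nu$ by a phase, up to $o(1)$. Taking partial traces, we see that $\Gamma$ commutes with $e^{-itM^\alpha(x)}$. The eigenspaces of $\Gamma$ for its nonzero eigenvalues are finite-dimensional, hence spanned by eigenvectors of $M^\alpha(x)$. Therefore
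$$\Gamma=\sum_ip_i|\varphi_i\ra\la\varphi_i|,\qquad p_i>0,\qquad M^\alpha(x)\varphi_i=e_i\varphi_i,$$
with orthonormal $\varphi_i$. Projecting \eqref{split} on $\varphi_i\otimes\HH_0$ and using $H_0\geq0$, we find $e_i\leq\lambda$. Pairing \eqref{split} with $\psi_\nu$, we find $\la H_0\psi_\nu,\psi_\nu\ra\to\sum_ip_i(\lambda-e_i)$. So we may assume that
$$\la T_0\psi_\nu,\psi_\nu\ra\to\sigma_\beta,\qquad0\leq\sigma_\beta\leq\sum_ip_i(\lambda-e_i).$$

\medskip\noindent\emph{Step 3. Conclusion.}
Let the index $i$ now run over the eigenvectors obtained for all $\beta$, so that $\sum_ip_i=1$. Let $f_i\in X^a$ be the force of $\varphi_i$. These forces are bounded, because $e_i\leq E$. By Step 2 and Lemma~\ref{bounds}(b), $f=\sum_ip_if_i\in X^a$. Furthermore,
$$\kappa-|\xi|^2=\lambda+\lim_\nu\la T_y\phi_\nu,\phi_\nu\ra=\sum_ip_i\big(e_i+\la T_y\varphi_i,\varphi_i\ra\big)+\sum_ip_i(\lambda-e_i)+\sum_\beta\sigma_\beta.$$
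By Lemma~\ref{virial}, the first sum is $x\cdot f$. Hence
$$\sum_ip_i(\lambda-e_i)\leq\sigma\leq2\sum_ip_i(\lambda-e_i).$$
The operators $M^\alpha$ are uniformly bounded below, so $0\leq\sigma\leq C$. If $\sigma=0$, every $e_i$ equals $\lambda$. Then $f$ is a countable convex combination of points of the finite-dimensional convex set $F_a(x,\lambda)$, and belongs to it.
\end{proof}

\subsection{Analysis of a stationary transport equation}

Let $\GG$ be the space of smooth real functions on $X\times X$ which vanish for large $|\xi|$ and which extend continuously to $\overline X\times X$, together with all their derivatives. For $g\in\GG$, the function $Dg=\xi\cdot\nabla_xg+f\cdot\nabla_\xi g$ is continuous on $\Omega$.

\begin{prop}\label{transport}
Suppose that a probability measure $\mu$ on $\Omega$ satisfies
$$\int Dg\,d\mu=0\quad\text{for all }g\in\GG,\qquad\int\kappa\,d\mu\leq0.$$
Then there is a bounded trajectory of energy $E$.
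\end{prop}

\begin{proof}
\emph{Step 1. Each stratum carries a stationary measure.}
Let $\mu_a$ be the restriction of $\mu$ to $\{x\in X^a\}$. Take $g_0\in C_c^\infty(X^a\times X)$, and $\chi\in C_c^\infty(\R^3)$ equal to $1$ near $0$. The function
$$g_R(x,\xi)=g_0(x^a,\xi)\prod\big(1-\chi((x_k-x_l)/R)\big),$$
where the product runs over the pairs $k<l$ in different clusters of $a$, belongs to $\GG$. It vanishes, with its derivatives, on any stratum which separates two nuclei of a cluster of $a$. On the remaining strata other than $X^a$, the product tends to $0$ pointwise as $R\to\infty$. Its derivatives are $O(1/R)$. By dominated convergence,
\begin{equation}\label{stat}
\int\big(\xi^a\cdot\nabla_xg_0+f\cdot\nabla_\xi g_0\big)\,d\mu_a=0.
\end{equation}

Apply \eqref{stat} to $x\cdot\xi$, multiplied by a cut-off in $x/R$ and by a cut-off in $\xi$ equal to $1$ near $\Omega$. By Proposition~\ref{electronic}, $x\cdot f$ is bounded on $\Omega$. The term in which the first cut-off is differentiated is bounded and tends to $0$ pointwise. Letting $R\to\infty$, we get $\int(|\xi^a|^2+x\cdot f)\,d\mu_a=0$, that is,
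$$\int\kappa\,d\mu_a=\int\big(|\xi-\xi^a|^2+\sigma\big)\,d\mu_a.$$
These numbers are nonnegative and their sum is nonpositive. So $\xi=\xi^a$ and $\sigma=0$, $\mu_a$-almost everywhere, for every $a$.

\medskip\noindent\emph{Step 2. Long pieces of trajectories.}
Choose $a$ with $\mu_a\neq0$. Let $\bar\mu$ be the normalized image of $\mu_a$ on $X^a\times X^a$ under the map to $(x,\xi)$. Let $\bar f(x,\xi)$ and $\bar\kappa(x,\xi)$ be the conditional means of $f$ and $\kappa$. Then, $\bar\mu$-almost everywhere,
\begin{equation}\label{means}
(x,\xi,\bar f,\bar\kappa)\in\hat\Omega,\qquad\bar\kappa=|\xi|^2+x\cdot\bar f.
\end{equation}
By \eqref{stat}, $\bar\mu$ is a stationary solution of the continuity equation for the bounded Borel field $(\xi,\bar f)$. The superposition principle \cite[Theorem 8.2.1]{AGS} provides, for each integer $L$, a probability measure on the absolutely continuous integral curves of this field on $[-L,L]$, whose marginal at every time is $\bar\mu$. By Fubini's theorem, almost every curve satisfies \eqref{means} at almost every time.

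Fix $R$ with $\bar\mu(|x|>R)<1/2$. For each $L$ we can then select such a curve $(x_L,\xi_L)$ with $|x_L(\pm L)|\leq R$. Write $f_L(t)$ and $\kappa_L(t)$ for the values of $\bar f$ and $\bar\kappa$ along it. Then $\xi_L$, $f_L$ and $\kappa_L$ are uniformly bounded, and
\begin{equation}\label{second}
\frac{d^2}{dt^2}\,\frac{|x_L|^2}2=\kappa_L.
\end{equation}

\medskip\noindent\emph{Step 3. Passage to the limit.}
We use the following standard fact, which results from the compactness of $\hat\Omega$, the convexity of its fibres and Mazur's lemma (see \cite[Section 1.4]{AC}). If $(x_L,\xi_L)\to(x,\xi)$ pointwise in $\overline X\times X$ and $(f_L,\kappa_L)\to(f,\kappa)$ weakly-$*$ on bounded intervals, then $(x,\xi,f,\kappa)\in\hat\Omega$ at almost every time.

Suppose first that $\max_t|x_L(t)|$ is bounded along a subsequence. By Ascoli's theorem, we obtain a bounded limit $x:\R\to X^a$ with $\dot x=\xi$ and $\dot\xi=f$. The identity $\kappa=|\xi|^2+x\cdot f$ passes to the limit, so $\sigma=0$. By Proposition~\ref{electronic}, $x$ is a trajectory of energy $E$.

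Otherwise the maximum tends to infinity. Since the speed is bounded, it is attained at a time whose distance to $\pm L$ tends to infinity. Take this time as the new origin. By \eqref{second}, for each $s>0$ and large $L$,
\begin{equation}\label{concave}
\int_{-s}^s(s-|t|)\,\kappa_L(t)\,dt=\tfrac12|x_L(s)|^2+\tfrac12|x_L(-s)|^2-|x_L(0)|^2\leq0.
\end{equation}
Along a subsequence, $x_L(0)$ converges in $\overline X$ to a point of a stratum $X^b$, the velocity $\xi_L$ converges locally uniformly, and $(f_L,\kappa_L)$ converges weakly-$*$. Then $x_L(t)$ converges in $\overline X$ for every $t$, to a point $x(t)\in X^b$, with $\dot x=\xi^b$ and $\dot\xi=f$. By Proposition~\ref{electronic}, $f\in X^b$ and
$$\kappa=\frac{d^2}{dt^2}\,\frac{|x|^2}2+|\xi-\xi^b|^2+\sigma,\qquad\sigma\geq0.$$
Passing to the limit in \eqref{concave}, we obtain, for all $s>0$,
$$\tfrac12|x(s)|^2+\tfrac12|x(-s)|^2+\int_{-s}^s(s-|t|)\big(|\xi-\xi^b|^2+\sigma\big)\,dt\leq|x(0)|^2.$$
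Hence $x$ is bounded. Letting $s\to\infty$, we also get $\xi=\xi^b=\dot x$ and $\sigma=0$ almost everywhere. By Proposition~\ref{electronic}, $x$ is a trajectory of energy $E$ in $X^b$.
\end{proof}

\subsection{Proof of the escape inequality}

We prove Theorem~\ref{escape}. Let $E$ be non-trapping. We claim that $\kappa+Dg>0$ on $\Omega$ for some $g\in\GG$. This is trivial if $\Omega$ is empty. If the claim fails, the affine subspace $\{\kappa+Dg;\ g\in\GG\}$ of $C(\Omega)$ does not meet the open cone of strictly positive functions. By the Hahn--Banach theorem, a nonzero measure $\mu$ separates them. This measure is nonnegative, annihilates every $Dg$, and satisfies $\int\kappa\,d\mu\leq0$. This contradicts Proposition~\ref{transport}.

So $\kappa+Dg\geq4c$ on $\Omega$ for some $g\in\GG$ and $c>0$. By the definition of $\Omega$ and \eqref{apriori}, there is $\rho_0>0$ such that $\kappa+Dg\geq3c$ for every triple $(x,\xi,\phi)$ with $\rho_E\leq\rho_0$. When $\rho_E\geq\rho_0$, \eqref{apriori} gives $|\kappa+Dg|\leq C\rho_E$. In all cases, after increasing $C$,
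$$E+\tau+Dg\geq3c-C\rho_E.$$
Since $\rho_E\leq\rho_\lambda+|\lambda-E|$, the inequality \eqref{ineq} follows for $\delta_0$ small enough. \qed

\section{Two explicit situations}\label{s:explicit}

\subsection{Diatomic molecules}\label{s:diatomic}

We prove Theorem~\ref{diatomic}. Fix a unit vector $x_1\in X\simeq\R^3$ and put $r=|x|$. A rotation and a dilation in $y$ show that $M(x)$ is unitarily equivalent to
$$M_r=r^{-2}T_y+r^{-1}V(x_1,\cdot).$$
This is a self-adjoint analytic family of type (A) in $r>0$. By the Rellich--Kato theorem \cite[Chapter VII]{Ka}, its eigenvalues below $\Sigma$ lie on analytic curves $e(r)$, with analytic eigenvectors. Each curve continues as long as it stays below $\Sigma$, and finitely many curves meet a given compact subset of $(0,\infty)\times(-\infty,\Sigma)$. Distinct curves meet at isolated points.

The implication (i)$\Rightarrow$(ii) is Theorem~\ref{main}.

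\medskip\noindent\emph{Proof of (iii)$\Rightarrow$(i).}
Suppose that a trajectory of energy $E\in I_0$ is bounded. As $E<\Sigma$, no electron is ionized. If the nuclei are separated, $E$ is an eigenvalue of two separated atoms or ions, against (iii). Otherwise, we use Lemma~\ref{virial} and first order perturbation theory for $M_r$. They show that $\frac{d^2}{dt^2}\frac{|x|^2}2=|\dot x|^2+x\cdot\ddot x$ is a convex combination of the numbers
$$k_e(r)=2(E-e(r))-re'(r),$$
taken over the curves with $e(r)=E-\frac12|\dot x|^2$. The trajectory is bounded and avoids a neighbourhood of $r=0$. By compactness, there are a curve $e$ and a radius $r_1$ with $e(r_1)\leq E$ and $k_e(r_1)\leq0$.

Let $r_2\leq r_1$ be the left end of the component of $\{e\leq E\}$ containing $r_1$. The nuclear repulsion ensures $r_2>0$. We have $e(r_2)=E$ and $e'(r_2)\leq0$, so $k_e(r_2)\geq0$. Thus $k_e(r)=0$ for some $r\in[r_2,r_1]$. This means that $E=e(r)+\frac r2e'(r)$, with $e'(r)\geq0$, against (iii).

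\medskip\noindent\emph{Proof of (ii)$\Rightarrow$(iii).}
An eigenvalue in $I_0$ of the separated atoms or ions is the energy of a constant regular trajectory, which Theorem~\ref{converse} excludes. Suppose now that $E=e(r)+\frac r2e'(r)\in I_0$ with $e'(r)\geq0$.

If $e'$ takes positive values arbitrarily close to $r$, we can choose such a radius $r'$ at which $e$ meets no other curve and $e(r')+\frac{r'}2e'(r')\in I_0$. The circular orbit of radius $r'$ and speed $(r'e'(r'))^{1/2}$ is then a bounded regular trajectory with energy in $I_0$. Theorem~\ref{converse} excludes it.

In the remaining case, $e'\leq0$ near $r$. So $e'(r)=e''(r)=0$ and $e(r)=E$. Fix $x_0$ with $|x_0|=r$. The analytic eigenvector of $M_{r'}$ associated with $e(r')$, and its derivatives in $r'$, decay exponentially in $H^2$, uniformly for $r'$ near $r$. This follows from the Combes--Thomas argument \cite{CT}, applied to the Riesz projector of the eigenvalues close to $e(r)$. Undoing the rotation and the dilation, we obtain near $x_0$ unit eigenvectors $\varphi(x)$ of $M(x)$, with eigenvalue $e(|x|)$, which are bounded in $\HH^2$ and of class $C^2$ with values in $\HH$.

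Take a normalized $\chi\in C_c^\infty(X)$ and put
$$u(x)=\eps^{-3/5}\,\chi\big(\eps^{-2/5}(x-x_0)\big)\,\varphi(x).$$
Since $e(|x|)-E=O(|x-x_0|^3)$, we have $\|u\|=1$ and $\|(P-E)u\|=O(\eps^{6/5})$. Therefore $e^{-it(P-E)/\eps}u=u+o(1)$ on bounded time intervals. On the other hand, $\|w^{-1}u\|\to\la x_0\ra^{-1}$. This contradicts \eqref{smooth}, and Theorem~\ref{diatomic} is proved. \qed

\subsection{Examples of non-trapping energies}\label{s:example}

By Lemma~\ref{virial}, along any trajectory of energy $E$, the quantity $\frac{d^2}{dt^2}\frac{|x|^2}2$ is a convex combination of numbers
\begin{equation}\label{lower}
E+\tfrac12|\dot x|^2+\la T_y\varphi,\varphi\ra,
\end{equation}
where $\varphi$ is a unit eigenvector of some $M^\alpha(x)$ with eigenvalue at most $E$. In particular, every $E>0$ is non-trapping. The next statement provides negative non-trapping energies for any number of nuclei.

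\begin{prop}
Let $n=1$, and let $E_0<0$ be different from all the numbers $-Z_k^2/(2j^2)$, $j\geq1$. If $Z$ is large enough, $Z^2E_0$ is non-trapping for the molecule with nuclear charges $ZZ_1,\dots,ZZ_N$.
\end{prop}

\begin{proof}
After dilating $x$ and $y$ by the factor $Z$, the electronic Hamiltonian becomes $Z^2(T_y+U+ZW)$, where $U$ and $W$ are formed with the charges $Z_k$. Suppose that $Z^2E_0$ is trapping along a sequence $Z\to\infty$. On a bounded trajectory, the numbers \eqref{lower} cannot have a positive lower bound. Since $E_0<0$, the electron belongs to one of the clusters. After extraction, we thus find a fixed cluster $J$, configurations of $J$, and unit vectors $\varphi_Z$ such that
$$(T_y+U_J)\varphi_Z=e_Z\varphi_Z,\qquad e_Z\leq E_0-ZW_J,\qquad\la T_y\varphi_Z,\varphi_Z\ra\to\tau_0\leq-E_0.$$
As $e_Z$ is bounded below, $W_J\to0$, so all the nuclei of $J$ separate. We may assume $e_Z\to e\leq E_0$.

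Apply Proposition~\ref{electronic} to the cluster $J$ with the charges $Z_k$, at the energy $e$, with $\xi=0$. It gives $\sigma=e+\tau_0\geq0$. Since $e+\tau_0\leq e-E_0\leq0$, we have $e=E_0$ and $\sigma=0$. The last assertion of Proposition~\ref{electronic} then shows that $E_0$ is an eigenvalue of one of the operators $T_y-Z_k/|y|$, contrary to the assumption.
\end{proof}

\end{document}
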